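\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{Inhomogeneous Stability of Interacting Dark Energy in Lorentz Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accelerating attractors of an interacting scalar field in the Lorentz violating scalar-vector-tensor theory are known to be stable under homogeneous and isotropic perturbations. We study their linear stability under scalar, vector and tensor perturbations of every wavelength, when the effective gravitational constant $G^{(e)}$ keeps varying. The outcome depends on the velocity $c_T$ of gravitational waves, which does not enter the background equations. Firstly, if $c_T$ stays between two positive constants, none of these attractors survives. A growing $G^{(e)}$ produces a ghost, and a decreasing $G^{(e)}$ produces a Jeans instability whose amplification exceeds every power of the wave number. Secondly, we consider couplings for which $c_T^2\propto G^{(e)}$. For every attractor with equation of state $\omega^{(e)}<-2/3$ we obtain the necessary and sufficient condition for stability in this family, and we show that it can always be met. In particular, every phantom attractor has a ghost-free and linearly stable realization in which $c_T$ grows at the smallest possible rate.
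\end{abstract}

\section{Introduction}

Lorentz invariance may be broken spontaneously by the expectation value of a tensor field \cite{KSam}. A simple gravitational example is the Einstein--aether theory, where a unit timelike vector selects a frame at each point \cite{JM}. Kanno and Soda let the coefficients of the vector action depend on a scalar field \cite{KS}. In the resulting scalar-vector-tensor theory the gravitational constant of the Friedmann equation becomes a function $G^{(e)}(\phi)$.

This freedom is attractive in the study of dark energy. Accelerated expansion needs an equation of state $\omega<-1/3$. The phantom regime $\omega<-1$ is usually reached with a field of negative kinetic energy \cite{Caldwell}, but a varying $G^{(e)}$ allows it with a canonical field.

Extending Ref.~\cite{Arianto}, Zen, Arianto, Gunara, Triyanta and Purwanto \cite{Zen} coupled the scalar field to dark matter. They found two attractors, a scalar field dominated point $B$ and a scaling point $D$, both controlled by two slopes $\lambda_1$ and $\lambda_2$. Either point can describe a quintessence, de Sitter or phantom universe. Their stability analysis concerns homogeneous and isotropic perturbations. Later work has treated more general potentials, exact solutions and homogeneous anisotropic models \cite{Pal1,Pal2,Pal3}.

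Less is known about inhomogeneous perturbations. Kanno and Soda computed the tensor modes and left the scalar and vector modes open; tensor signatures have recently been studied in Ref.~\cite{Kalita}. All three sectors are understood for constant couplings \cite{JMw,Lim,AFG}. In that case it is also known that structure growth is enhanced when Newton's constant exceeds the cosmological one \cite{KUY}. A coupling of the scalar field to the expansion of the vector was examined in Refs.~\cite{DJ,SB}, and Solomon and Barrow \cite{SB} found that it can destabilize slow-roll inflation. To our knowledge these works do not decide the stability of $B$ and $D$, on which $G^{(e)}$ tends to zero or to infinity and the field need not roll slowly.

In this work we address that question without a slow-roll or small-coupling approximation. We prove that no accelerating attractor with varying $G^{(e)}$ is viable if the velocity $c_T$ of gravitational waves is constant, as was assumed in Refs.~\cite{KS,Zen}, or merely stays between two positive constants. For growing $G^{(e)}$ this follows quickly from the known short wavelength conditions. For decreasing $G^{(e)}$ those conditions can all hold, and the failure occurs at intermediate wavelengths. We then give couplings with the same background evolution for which stability holds in all three sectors, with the interacting dark matter included. This second result covers the de Sitter and phantom attractors of Ref.~\cite{Zen}.

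The plan is the following. Section~\ref{sec:action} contains the field equations and Section~\ref{sec:model} the attractors. In Section~\ref{sec:pert} we derive the perturbation equations. The obstruction is proved in Section~\ref{sec:nogo}, and the stable model is analyzed in Section~\ref{sec:stable}. We conclude in Section~\ref{sec:concl}.

We use the signature $(-,+,+,+)$ and units $8\pi G=1$. A dot denotes $d/dt$ and a prime denotes $d/dN$, where $N=\ln(a/a_0)$. The letters $C$ and $c$ stand for positive constants which may depend on the couplings and the background, but not on the time, the wave number or the perturbation. We write $A_1\lesssim A_2$ for $A_1\le CA_2$, and $A_1\asymp A_2$ if this holds in both directions.

\section{The action and field equations}
\label{sec:action}

The theory is defined by
\begin{align}
S=\int d^4x\sqrt{-g}\,\Big[&\tfrac12R-\beta_1\nabla^\mu u^\nu\nabla_\mu u_\nu-\beta_2(\nabla_\mu u^\mu)^2-\beta_3\nabla^\mu u^\nu\nabla_\nu u_\mu\nonumber\\
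&+\lambda(u^\mu u_\mu+1)-\tfrac12(\nabla\phi)^2-V(\phi)\Big]+S_m ,
\end{align}
with $\beta_i=\beta_i(\phi)$. We introduce
\begin{equation}
\bb=1+\beta_1+3\beta_2+\beta_3,\qquad \alpha=1-2(\beta_1+\beta_3),\qquad
\Delta=\frac13\Big(\frac1\alpha-\frac1{\bb}\Big).
\end{equation}
The three functions $\bb$, $\alpha$ and $\beta_1$ can be prescribed independently. Dark matter is a pressureless fluid of density $\rho$ and four-velocity $w^\mu$, made of conserved particles of mass $m(\phi)\propto1/\bb(\phi)$. This covariant coupling reproduces the background interaction of Ref.~\cite{Zen}.

In terms of the expansion $\theta$, shear $\sigma_{\mu\nu}$, twist $\varpi_{\mu\nu}$ and acceleration $a_\mu$ of $u^\mu$, the vector Lagrangian is \cite{Jac}
\begin{equation}
\mathcal L_u=-\tfrac13(\bb-1)\theta^2-\tfrac12(1-\alpha)\sigma_{\mu\nu}\sigma^{\mu\nu}-(\beta_1-\beta_3)\varpi_{\mu\nu}\varpi^{\mu\nu}+\beta_1a_\mu a^\mu .
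\label{Lu}
\end{equation}
The twist vanishes in a Friedmann universe and in its linear scalar perturbations. For these we may use slices orthogonal to $u^\mu$ \cite{AFG,Jac}, with lapse $e^n$, metric $\gamma_{ij}$ and derivative $D_i$. The metric and vector terms then combine into
\begin{equation}
e^n\sqrt\gamma\,\Big[\tfrac12\alpha\,\sigma_{ij}\sigma^{ij}-\tfrac13\bb\theta^2+\tfrac12R^{(3)}+\beta_1D_inD^in\Big].
\label{ADM}
\end{equation}
Let $\Pi=u^\mu\nabla_\mu\phi$. We vary the lapse, the shift, the traceless part of $\gamma_{ij}$ and $\phi$. To first order about a flat Friedmann universe we obtain
\begin{align}
\tfrac13\bb\theta^2+\tfrac12R^{(3)}-2\beta_1D^2n&=\tfrac12\Pi^2+V+\rho,\label{ham}\\
D_j(\alpha\sigma^j{}_i)-\tfrac23D_i(\bb\theta)&=\Pi D_i\phi-\rho w_i,\label{mom}\\
(\partial_t+3H)(\alpha\sigma^i{}_j)&=\big[D^iD_jn-R^{(3)i}{}_j\big]^{\rm traceless},\label{tf}\\
e^{-n}\dot\Pi+\theta\Pi-D^2\phi+V_{,\phi}+\tfrac13\bb_{,\phi}\theta^2&=\rho\,\bb_{,\phi}/\bb .\label{kg}
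\end{align}
For scalar modes of nonzero wave number, the trace equation and the equation for $u^\mu$ follow from these and the fluid equations through the Bianchi identities.

\section{Interacting model}
\label{sec:model}

The background equations are
\begin{equation}
3\bb H^2=\tfrac12\dot\phi^2+V+\rho,\qquad
\frac{d}{dt}(\bb H)=-\tfrac12(\dot\phi^2+\rho),\qquad
\dot\rho+3H\rho=-\frac{\dot{\bb}}{\bb}\,\rho ,
\label{bg}
\end{equation}
together with Eq.~(\ref{kg}) for $\theta=3H$. Thus $G^{(e)}=G/\bb$, while $\alpha$ and $\beta_1$ do not appear. As in Ref.~\cite{Zen}, we take the slopes $\lambda_1=-\bb_{,\phi}/\sqrt{\bb}$ and $\lambda_2=-\sqrt{\bb}\,V_{,\phi}/V$ to be constant:
\begin{equation}
\bb=\xi\phi^2,\qquad V=V_0\bb^{\lambda_2/\lambda_1},\qquad \xi=\lambda_1^2/4,\qquad V_0>0 .
\end{equation}

\subsection{Dynamical analysis}

For an expanding universe we define
\begin{equation}
\epsilon=-\frac{H'}{H},\qquad \eta=-\frac{\bb'}{\bb},\qquad \eb=\epsilon+\eta,\qquad
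P=\frac{\dot\phi^2}{2H^2},\qquad Q=\frac{\rho}{2H^2}.
\end{equation}
The effective equation of state is $\omega^{(e)}=-1+2\epsilon/3$, and $\eta$ is the growth rate of $G^{(e)}$. Equations~(\ref{bg}) imply
\begin{equation}
P+Q=\eb\bb,\qquad Q'=(2\epsilon+\eta-3)Q .
\label{PQ}
\end{equation}
With $x=\dot\phi/(\sqrt{6\bb}\,H)$, $y^2=V/(3\bb H^2)$ and $\mu=\lambda_1+\lambda_2$, the background obeys
\begin{equation}
x'=(\eb-3)x+\sqrt{\tfrac32}\,\mu y^2,\qquad
y'=\Big(\eb-\sqrt{\tfrac32}\,\mu x\Big)y,\qquad
\eb=\tfrac32(1+x^2-y^2).
\label{auto}
\end{equation}
Moreover $\eta=\sqrt6\lambda_1x$, $P/\bb=3x^2$ and $Q/\bb=\frac32\Omega_m$, where $\Omega_m=1-x^2-y^2$.

\subsection{Attractor solutions}

The system (\ref{auto}) is that of an exponential potential with dust \cite{CLW}. For $\mu^2\ne3$ its attractor is the hyperbolic sink given in Table~\ref{tab}. A subscript $c$ denotes a value at the attractor.

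\begin{table}[h]
\centering
\caption{The two attractors. In both cases $\epsilon_c=\eb_c-\eta_c$.}
\label{tab}
\medskip
\begin{tabular}{llllll}
\hline
Point&Attractor for&$(x,y)$&$\Omega_m$&$\eb_c$&$\eta_c$\\
\hline
$B$&$\mu^2<3$&$(\mu/\sqrt6,\ \sqrt{1-\mu^2/6})$&$0$&$\mu^2/2$&$\lambda_1\mu$\\
$D$&$\mu^2>3$&$(\sqrt{3/2}/\mu,\ \sqrt{3/2}/|\mu|)$&$1-3/\mu^2$&$3/2$&$3\lambda_1/\mu$\\
\hline
\end{tabular}
\end{table}

Throughout we assume $\mu^2\neq3$, acceleration ($\epsilon_c<1$) and a varying gravitational constant ($\eta_c\neq0$). Then $x_c\ne0$ and $0<\eb_c\le3/2$. By a \emph{background} we mean any solution of Eq.~(\ref{auto}) that converges to the attractor, including the attractor itself. The convergence is exponential. Hence $\epsilon$, $\eta$, $P/\bb$ and $Q/\bb$ approach constants exponentially, their derivatives decay exponentially, and $P\asymp\bb\asymp e^{-\eta_cN}$ at late times.

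\section{Inhomogeneous perturbations}
\label{sec:pert}

We take periodic boundary conditions and scale the coordinates so that the period is $2\pi$. Each inhomogeneous mode then has wave number $k\ge1$, and the physical size of the box is arbitrary. We put
\begin{equation}
p=\frac{k}{aH},\qquad \kappa=\frac{p^2}{\bb},\qquad M=P+Q-\epsilon ,
\end{equation}
so that $p'=(\epsilon-1)p$ and $\kappa'=(2\epsilon+\eta-2)\kappa$. The mode equations have real coefficients, so we use real amplitudes.

\subsection{Scalar modes}

On the slices orthogonal to $u^\mu$ we write
\begin{equation}
\gamma_{ij}=a^2(1+2\zeta)\delta_{ij},\quad \delta\phi=\phi'T,\quad
\alpha\sigma^i{}_j=Hs\big(\hat k^i\hat k_j-\tfrac13\delta^i_j\big),\quad w_i=-\partial_i\Theta/H .
\end{equation}
The contrast of the particle number density is written as $\delta_m-3\Theta$. We also define
\begin{equation}
\cR=\zeta-T,\qquad U=\Theta-T,\qquad \nu=n-T'-\epsilon T,\qquad \Lambda=\epsilon T+QU/\bb .
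\end{equation}
Here $\cR$ and $\nu$ are the curvature and lapse perturbations of the slices of constant $\phi$, and $U$ is the velocity potential of dark matter relative to them.

For a scalar $A$ let $\hat\delta A=\delta A-A'T$, which vanishes for functions of $\phi$. Then
\begin{equation}
\hat\delta\Pi=-\dot\phi\nu,\qquad
\hat\delta(e^{-n}\dot\Pi)=-\partial_t(\dot\phi\nu)-\ddot\phi\nu,\qquad
\hat\delta\rho=\rho(\delta_m-3U),
\end{equation}
and Eq.~(\ref{mom}) gives $\hat\delta\theta=H(s-3QU)/\bb$. The definition of the extrinsic curvature gives $\delta\theta=3H(\zeta'-n)+Hs/\alpha$. Comparing these two expressions, and recalling the definition of $\nu$, we have
\begin{align}
\zeta'&=n-\Lambda-\Delta s,\label{s1}\\
T'&=n-\nu-\epsilon T.\label{s2}
\end{align}
With $R^{(3)}=4H^2p^2\zeta$, Eqs.~(\ref{tf}), (\ref{ham}) and (\ref{kg}) become, in this order,
\begin{align}
s'&=(\epsilon-3)s-p^2(\zeta+n),\label{s3}\\
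P\nu&=Q\delta_m-s-p^2(\zeta+\beta_1n),\label{s4}\\
(P\nu)'&=(2\epsilon-3)P\nu+p^2PT+(\epsilon-Q/\bb)s+\eta Q\delta_m-3PQU/\bb .\label{s5}
\end{align}
The motion of the particles and the conservation of their number give
\[
\partial_t(m\Theta/H)=mn+\delta m,\qquad (\delta_m-3\Theta)'=-3n-\delta\theta/H-p^2\Theta ,
\]
or equivalently
\begin{equation}
U'=\nu-\eb U,\qquad \delta_m'=-(s+3PU)/\bb-p^2\Theta .
\label{s6}
\end{equation}
We now differentiate Eq.~(\ref{s4}) and compare with Eq.~(\ref{s5}). All terms without a factor $p^2$ cancel, leaving $(\zeta+\beta_1n)'=(1-\beta_1)n-PT-Q\Theta$. Therefore
\begin{equation}
(\beta_1n)'=-\beta_1n+\Lambda+\Delta s-PT-Q\Theta .
\label{s7}
\end{equation}
With $\nu$ given by Eq.~(\ref{s4}), Eqs.~(\ref{s1})--(\ref{s3}), (\ref{s6}) and (\ref{s7}) form a closed system for the unconstrained variables $X=(\cR,s,T,n,U,\delta_m)$. It is equivalent to the linearized field equations. When $\rho\equiv0$ the last two variables are omitted.

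\subsection{Vector and tensor modes}

For vector modes we take unit lapse, $\gamma_{ij}=a^2\delta_{ij}$ and a transverse shift $-b^i/a$. Let $v$ and $w$ be the physical transverse velocities of the vector field and of dark matter relative to the normal, and let $f=v'+v$. Up to spatial divergences, the invariants in Eq.~(\ref{Lu}) are
\begin{equation}
a_\mu a^\mu=H^2f^2,\qquad \sigma_{\mu\nu}\sigma^{\mu\nu}=\tfrac12H^2p^2(v+b)^2,\qquad \varpi_{\mu\nu}\varpi^{\mu\nu}=\tfrac12H^2p^2v^2,
\end{equation}
and $\theta=a^{-3}\partial_t[a^3(1+v^2/2)]$. After an integration by parts the $\theta^2$ term contributes $-H^2Mv^2$. The Einstein--Hilbert term contributes $H^2p^2b^2/4$, and the shift couples to matter through $-\rho wb$. The quadratic Lagrangian for $v$ and $b$ is thus
\begin{equation}
a^3H^2\Big\{\beta_1f^2-(M+\beta_1p^2)v^2+\tfrac14p^2\big[\alpha b^2-2(1-\alpha)vb\big]-2Qwb\Big\}.
\label{LV}
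\end{equation}
Its variation yields
\begin{align}
b&=(\alpha^{-1}-1)v+4Qw/(\alpha p^2),\label{v1}\\
(\beta_1f)'&=(\epsilon-2)\beta_1f-(M+\beta_1c_V^2p^2)v-(\alpha^{-1}-1)Qw,\label{v2}
\end{align}
where $c_V^2=1+(1-\alpha)^2/(4\alpha\beta_1)$. The transverse momentum $maw$ of a particle is conserved, so $w\propto\bb/a$.

A tensor mode $h$ has a Lagrangian proportional to $a^3(\alpha\dot h^2-k^2h^2/a^2)$ \cite{KS}. Hence
\begin{equation}
h''+(3-\epsilon+\alpha'/\alpha)h'+c_T^2p^2h=0,\qquad c_T^2=1/\alpha .
\label{t1}
\end{equation}

\subsection{Conditions for viability}

At short wavelengths only the quadratic terms with two derivatives matter, and these do not contain $\beta_{i,\phi}$. Eliminating the shift and $n$ from those terms of Eq.~(\ref{ADM}) leaves
\begin{equation}
\frac{a^3}{\Delta}\Big(\dot\zeta^2-c_S^2\frac{k^2}{a^2}\zeta^2\Big),\qquad c_S^2=\frac{\Delta(1-\beta_1)}{\beta_1}.
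\label{UV}
\end{equation}
Positive kinetic and gradient energies in all three sectors therefore require
\begin{equation}
0<\alpha<\bb,\qquad 0<\beta_1<1 .
\label{adm}
\end{equation}
These are the conditions known for constant couplings \cite{JMw,AFG}. We call the couplings \emph{admissible} if Eq.~(\ref{adm}) holds at late times. We call them \emph{regular} if $\alpha'/\alpha$ and $\beta_1'/\beta_1$ are bounded at late times, as is the case for powers and rational functions of $\phi$.

To define stability, put $v=pT$ and $f=pn$ in the scalar sector. As for vector modes, these measure the tilt and the acceleration of $u^\mu$. We use the norm
\begin{equation}
\|(v,f)\|^2=v^2+(v^2+f^2)/\bb ,
\end{equation}
which compares the terms $H^2f^2$ and $H^2Mv^2$ of Eq.~(\ref{LV}) with the background density $3\bb H^2$. The deviation from the background in the three sectors is
\begin{align}
\mathcal D_S&=|\nu|+|s|/\alpha+Q|\delta_m|/\bb+|U|+\|(v,f)\|,\nonumber\\
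\mathcal D_V&=p|b|+|w|+\|(v,f)\|,\qquad \mathcal D_T=|h'|+c_Tp|h| .
\end{align}
We call an attractor \emph{stable} if on every background, from some initial time $N=0$ on,
\begin{equation}
|\cR|+|h|+e^{cN}(\mathcal D_S+\mathcal D_V+\mathcal D_T)\le Ck^C|X_0|\qquad(k\ge1,\ N\ge0).
\label{stab}
\end{equation}
Here $X_0$ collects the initial values of $X$, $(v,f,w)$ and $(h,h')$. For smooth data, Eq.~(\ref{stab}) says that the curvature perturbation and the tensor amplitude stay bounded, while shear, tilt and the fractional perturbations of the total density die out. The factor $k^C$ allows a loss of finitely many derivatives.

\section{Attractors with a bounded gravitational wave velocity}
\label{sec:nogo}

\subsection{Growing gravitational constant}

Let $\eta_c>0$. This includes every attractor with $\omega^{(e)}\le-1$, because $\eta_c=\eb_c-\epsilon_c$. By Eq.~(\ref{adm}),
\begin{equation}
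c_T^2>1/\bb=G^{(e)}/G\asymp a^{\eta_c}.
\label{bound}
\end{equation}
If $c_T$ is bounded, $\Delta$ becomes negative after finitely many e-folds and the mode (\ref{UV}) is a ghost. For $0<\beta_1<1$ it also has $c_S^2<0$.

\subsection{Decreasing gravitational constant}

Let $\eta_c<0$. The attractor is then $B$, since $\epsilon_c>3/2$ at $D$. We perturb the attractor solution itself, on which $Q=0$, $\epsilon$ and $\eta$ are constant, and $P=\eb\bb\propto e^{|\eta|N}$. The Jeans scale of the scalar field, $p^2\sim P$, moves ever deeper inside the Hubble radius. We shall show that modes somewhat longer than this scale grow rapidly, by constructing an instability function in the sense of Chetaev \cite{Chetaev}.

Assume that the couplings are admissible and regular and that $c_T$ is bounded above, so that $0<\Delta\lesssim1$. Suppose that
\begin{equation}
(\bb/\alpha)(N_j)\gtrsim e^{\tau N_j}
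\label{hyp}
\end{equation}
for some $\tau>0$ and some sequence $N_j\to\infty$. Fix a small $q>0$, and let $k_j$ be the integer nearest to the wave number for which $p=q\sqrt P$ at $N_j$. Then
\begin{equation}
k_j\asymp q\,e^{(1-\epsilon-\eta/2)N_j}\to\infty .
\label{kj}
\end{equation}
We work on the interval $N_j\le N\le N_j+1$ with $j$ large. There $p\asymp q\sqrt P$ and $M\asymp P$. The product $\Delta P=\eb(\bb/\alpha-1)/3$ is large, and $\Delta'/\Delta$ is bounded. The constants in the next estimates are independent of $q$ and $j$.

Define
\begin{align}
I&=\Delta s^2+p^2\cR^2,& J&=P\nu^2+p^2(\beta_1n^2+MT^2),\nonumber\\
\tilde E&=J+\Delta s^2-p^2\cR^2,& K&=-\cR\,(s+p^2T).
\end{align}
For $Q=0$ the scalar equations give
\begin{gather}
\cR'=\nu-\Delta s,\qquad (\beta_1n)'=-\beta_1n-MT+\Delta s,\nonumber\\
(s+p^2T)'=(\epsilon-3)(s+p^2T)-p^2(\cR+\nu).
\end{gather}
Using these together with Eqs.~(\ref{s2}), (\ref{s3}) and (\ref{s5}), we find
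\begin{align}
\tilde E'&=\mathcal O(I+J)+2\big(\epsilon s\nu+\epsilon p^2T\nu-p^2\cR\nu-\Delta p^2sT\big),\label{Et}\\
K'&=(\epsilon-3)K+I-s\nu-p^2T\nu+p^2\cR\nu+\Delta p^2sT .\label{Kp}
\end{align}
The $\mathcal O$ term consists of bounded multiples of the five squares in $I+J$. The four mixed products satisfy
\begin{equation}
|s\nu|\le\sqrt{\frac{IJ}{\Delta P}},\qquad
p^2|T\nu|\lesssim\frac pPJ,\qquad
p^2|\cR\nu|+\Delta p^2|sT|\lesssim\frac p{\sqrt P}\sqrt{IJ},
\end{equation}
so each is $\lesssim q(I+J)$ for large $j$.

Let $\Gamma\asymp q\sqrt{\bb/\alpha}$ be the minimum of $p\sqrt\Delta$ on the interval. Then $\Gamma|K|\le\frac12I+Cq(I+J)$. For small $q$, the function $F=\Gamma K-\tilde E$ therefore obeys
\begin{equation}
F\le2I-\tfrac12J .
\end{equation}
Wherever $F\ge0$ we have $J\le4I$ and $F\le2I$. There Eqs.~(\ref{Et}) and (\ref{Kp}) give
\begin{equation}
F'\ge\Gamma I-C(1+q\Gamma)(I+J)\ge\tfrac12\Gamma I\ge\tfrac14\Gamma F ,
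\end{equation}
if we first fix $q$ small enough and then take $j$ large.

Choose $\cR=1$ and $s=T=n=0$ at $N_j$. Equation~(\ref{s4}) gives $\nu=-p^2/P$, so $F=p^2-p^4/P\ge p^2/2$. Thus $F$ stays positive and grows at least by the factor $e^{\Gamma/4}$. Since $F\le2I\lesssim p^2|X|^2$, we obtain
\begin{equation}
|X(N_j+1)|\gtrsim e^{\Gamma/8}\,|X(N_j)| .
\label{grow}
\end{equation}

It remains to refer this growth to the fixed initial time. Let $\Phi(N)$ be the $4\times4$ matrix that maps $X(0)$ to $X(N)$. The coefficient matrix of the system has trace $-4-\beta_1'/\beta_1$, so
\[
\det\Phi=e^{-4N}\beta_1(0)/\beta_1(N)\gtrsim e^{-4N}.
\]
Equation~(\ref{grow}) bounds $\|\Phi(N_j+1)\Phi(N_j)^{-1}\|$ from below, and $\|\Phi^{-1}\|\le\|\Phi\|^3/\det\Phi$. With Eqs.~(\ref{hyp}) and (\ref{kj}) it follows that
\begin{equation}
\max_{0\le N\le N_j+1}\|\Phi(N)\|\gtrsim e^{\Gamma/32-N_j}\ge\exp\Big(c\,k_j^{\,\tau/(2-2\epsilon-\eta)}\Big).
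\label{amp}
\end{equation}
For $N\le N_j+1$ the weights in $\mathcal D_S$ are bounded below by powers of $1/k_j$. Hence Eq.~(\ref{stab}) would bound the left side of Eq.~(\ref{amp}) by a power of $k_j$, which is impossible. Stability therefore excludes Eq.~(\ref{hyp}) for every $\tau>0$. Since $\bb/\alpha>1$, this means $\bb/\alpha=a^{o(1)}$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Consider an accelerating attractor with $\eta_c\ne0$ and admissible, regular couplings. If $\eta_c>0$, then $c_T^2>G^{(e)}/G\to\infty$. If $\eta_c<0$ and $c_T$ is bounded above, the attractor can be stable only if $c_T^2=a^{\eta_c+o(1)}\to0$. In particular, no such attractor is stable with $c_T$ between two positive constants.}

\medskip
For constant $c_T$ and $\eta_c<0$, the amplification (\ref{amp}) holds with $\tau=|\eta_c|$.

\section{A stable model}
\label{sec:stable}

Result 1 suggests that $c_T^2$ should follow $G^{(e)}$. We therefore take constants $\beta_1,\chi\in(0,1)$ and set $\alpha=\chi\bb$, that is,
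\begin{equation}
\beta_1={\rm const},\qquad \beta_2=\tfrac16(2+\chi)\xi\phi^2-\tfrac12,\qquad
\beta_3=\tfrac12(1-\chi\xi\phi^2)-\beta_1 .
\label{model}
\end{equation}
These couplings are admissible and regular, they leave the background unchanged, and they give $\Delta\asymp1/\bb$. We consider the accelerating attractors with
\begin{equation}
2\epsilon_c+\eta_c<2 .
\label{exit}
\end{equation}
This condition is automatic if $\eta_c<0$. It also holds whenever $\omega^{(e)}<-2/3$, because then $\epsilon_c<1/2$ and $2\epsilon_c+\eta_c\le\epsilon_c+3/2$.

Under Eq.~(\ref{exit}), the quantities $p$, $\kappa$ and $Q$ decrease exponentially at late times. We put $\ell=p+\sqrt\kappa$. Let $N_k$ be the first time at which $\ell\le\ell_0$, where $\ell_0\le1$ is a small constant to be fixed in Section~\ref{sec:late}. Then $N_k\lesssim1+\ln k$. Consequently, a growth rate that is bounded uniformly in $k$ costs only a power of $k$ before $N_k$. After $N_k$ we shall prove decay.

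\subsection{Scalar modes at early times}

Let $\ell\ge\ell_0$, and write $\hat p=\sqrt{1+p^2}$. If $\eta_c>0$, then $\bb\lesssim1$, so $\kappa\gtrsim1$ and $\bb\lesssim p^2$. If $\eta_c<0$, then $\bb\gtrsim1$, so $\hat p\asymp p$. In both cases
\begin{equation}
Q\lesssim\min(1,\bb),\qquad Q\hat p^2\lesssim p^2 .
\label{Qb}
\end{equation}
We use the weighted amplitudes
\begin{equation}
z=(z_1,\dots,z_7)=\Big(\frac s{\sqrt{\bb}},\ \sqrt{\bb}\,\nu,\ pn,\ p\zeta,\ \sqrt{\bb}\,\hat pT,\ \sqrt Q\,\hat p\Theta,\ \frac{\sqrt Q\,\delta_m}{\hat p}\Big).
\end{equation}
From Eqs.~(\ref{Qb}) and (\ref{s6}),
\begin{equation}
\sqrt Q\,\hat p\,(|n|+|T|+|U|)+\sqrt{\bb}\,\hat p|\Lambda|+\sqrt Q\,|\delta_m'|/\hat p\lesssim|z| .
\label{aux}
\end{equation}

Consider the energy
\begin{equation}
E=\Delta s^2+P\nu^2+p^2(\beta_1n^2+PT^2-\zeta^2).
\end{equation}
We differentiate it with Eqs.~(\ref{s1})--(\ref{s3}), (\ref{s5}) and (\ref{s7}). The products $p^2\Delta s\zeta$, $p^2\Delta sn$, $p^2PT\nu$ and $p^2PTn$ cancel. Apart from bounded multiples of the five squares in $E$, the derivative is
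\begin{equation}
-2p^2\zeta n-2p^2Qn\Theta+2\nu\big[(\epsilon-Q/\bb)s-3PQU/\bb\big]+2\eta Q\nu\delta_m+2p^2(\zeta+n)\Lambda .
\label{Ep}
\end{equation}
By Eqs.~(\ref{Qb}) and (\ref{aux}), all terms except the last two are $\mathcal O(|z|^2)$. For the first of these two, Eq.~(\ref{s2}) gives
\begin{equation}
\eta Q\nu\delta_m=-(\eta Q\delta_mT)'+(\eta Q\delta_m)'T+\eta Q\delta_m(n-\epsilon T)=-(\eta Q\delta_mT)'+\mathcal O(|z|^2).
\end{equation}
If $\eta_c<0$, the last term of Eq.~(\ref{Ep}) is $\mathcal O(|z|^2)$ by Eq.~(\ref{aux}). If $\eta_c>0$, we use Eq.~(\ref{s3}) to write
\begin{equation}
p^2(\zeta+n)\Lambda=-(s\Lambda)'+s\Lambda'+(\epsilon-3)s\Lambda=-(s\Lambda)'+\mathcal O(|z|^2).
\end{equation}
The last step holds because $\sqrt{\bb}\,|\Lambda'|\lesssim\sqrt{\bb}\,(|T|+|n|+|\nu|)+\sqrt Q\,|U|\lesssim|z|$.

Set $\iota=1$ for $\eta_c>0$ and $\iota=0$ for $\eta_c<0$. With a large constant $L$, define
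\begin{equation}
\mathcal A=z_6^2+z_7^2+\frac{z_4^2}{1+\kappa}+\iota\bb T^2,\qquad
\mathcal F=E+2\eta Q\delta_mT+2\iota s\Lambda+L\mathcal A .
\end{equation}
Since $\Theta'=n-\epsilon\Theta-\eta U$, Eq.~(\ref{aux}) gives $|z_6'|+|z_7'|\lesssim|z|$. Equation~(\ref{s1}) gives $|z_4'|\lesssim(1+\sqrt\kappa)|z|$, and Eq.~(\ref{s2}) gives $\iota\sqrt{\bb}\,|T'|\lesssim|z|$. Therefore $\mathcal A'=\mathcal O(|z|^2)$, and so $\mathcal F'=\mathcal O(|z|^2)$.

We next show that $\mathcal F\asymp|z|^2$ for large $L$. The form $\beta_1n^2-\zeta^2$ equals $\beta_1(1-\beta_1)n^2$ on the line $\zeta=-\beta_1n$. Hence
\[
\beta_1n^2-\zeta^2\ge c(n^2+\zeta^2)-C(\zeta+\beta_1n)^2 .
\]
The constraint (\ref{s4}) and Eq.~(\ref{Qb}) yield
\begin{equation}
p^2(\zeta+\beta_1n)^2\lesssim z_7^2+(z_1^2+z_2^2)/\kappa .
\end{equation}
If $\kappa$ exceeds a large constant $\kappa_0$, this is absorbed by $\Delta s^2+P\nu^2+Lz_7^2$. If $\kappa\le\kappa_0$, the negative term $-z_4^2$ in $E$ is absorbed by $Lz_4^2/(1+\kappa)$. Also $z_5^2\asymp p^2PT^2+\iota\bb T^2$. Thus $E+L\mathcal A\gtrsim|z|^2$. The two remaining terms of $\mathcal F$ are $\lesssim|z|\sqrt{\mathcal A}$, and they are absorbed by increasing $L$.

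It follows that $\mathcal F'\le C\mathcal F$. For $N\le N_k$ all the weights in $z$, and their reciprocals, are bounded by $Ck^C$. We conclude that
\begin{equation}
|X(N)|\le Ck^C|X(0)|\qquad(0\le N\le N_k).
\label{early}
\end{equation}

\subsection{Scalar modes at late times}
\label{sec:late}

For $\ell\le\ell_0$ we introduce $\Sigma=s/P$, $\Xi=Q\delta_m/P$ and
\begin{equation}
Z^2=\kappa\cR^2+\Sigma^2+\Xi^2+U^2+\|(v,f)\|^2 .
\end{equation}
The quantities $\kappa\zeta$, $\kappa n$ and $p^2\Theta$ are $\mathcal O(\ell Z)$. Hence $\nu=\Xi-\Sigma+\mathcal O(\ell Z)$, $\mathcal D_S\lesssim Z$, and
\begin{equation}
\cR'=\nu-\Delta s-QU/\bb=\mathcal O(Z).
\label{Rp}
\end{equation}
Up to errors $\mathcal O(\ell Z)$ in the norm $Z$, the system splits into three blocks.

The first block is $(\sqrt\kappa\cR)'=(\epsilon+\eta/2-1)\sqrt\kappa\cR$. It decays by Eq.~(\ref{exit}).

The coefficients of the second block converge, independently of $k$, to those of
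\begin{equation}
\Sigma'=(\eb_c-3)\Sigma,\qquad
\Xi'=(2\eb_c-3)\Xi-\tfrac32\Omega_{m}(\Sigma+3U),\qquad
U'=\Xi-\Sigma-\eb_cU ,
\end{equation}
with $\Omega_m$ taken from Table~\ref{tab}. The matrix acting on $(\Xi,U)$ has trace $\eb_c-3<0$. Its determinant is $\eb_c(3-2\eb_c)+\frac92\Omega_m$, which is positive at both $B$ and $D$. All three eigenvalues therefore have negative real part.

The third block follows from Eqs.~(\ref{s2}) and (\ref{s7}):
\begin{equation}
v'=f-v,\qquad \beta_1f'=(\epsilon-2)\beta_1f-Mv .
\label{tilt}
\end{equation}
The terms omitted here are $-p\nu$ and $p[\Delta s+(\bb^{-1}-1)QU]$, and both have norm $\mathcal O(\ell Z)$. If $\eta_c<0$, then $M/\bb\to\eb_c>0$ and $(M/\bb)'\to0$. The function $\mathcal V=(\beta_1f^2+Mv^2)/\bb$ is comparable to $\|(v,f)\|^2$, and Eq.~(\ref{tilt}) gives
\begin{equation}
\mathcal V'=(2\epsilon+\eta-4)\frac{\beta_1f^2}{\bb}+\Big[\Big(\frac M{\bb}\Big)'-\frac{2M}{\bb}\Big]v^2\le-c\mathcal V .
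\label{Vp}
\end{equation}
If $\eta_c>0$, then $M\to-\epsilon_c$. The coefficient matrix for $(v,f)/\sqrt{\bb}$ converges exponentially to
\begin{equation}
\mathsf A=\begin{pmatrix}\eta_c/2-1&1\\ \epsilon_c/\beta_1&\eta_c/2+\epsilon_c-2\end{pmatrix}.
\end{equation}
Its trace is $\eb_c-3<0$. Both eigenvalues therefore have negative real part exactly when $\det\mathsf A>0$, which can be written as
\begin{equation}
\beta_1(2-2\epsilon_c-\eta_c)(4-\eta_c)>4\epsilon_c(1-\beta_1).
\label{crit}
\end{equation}

Suppose that $\eta_c<0$ or that Eq.~(\ref{crit}) holds. Each block then has a strict quadratic Lyapunov function, provided the initial time is late enough. The sum $\mathcal W\asymp Z^2$ of these functions satisfies $\mathcal W'\le(-c+C\ell)\mathcal W$. We fix $\ell_0$ so that $C\ell_0\le c/2$. Then $Z(N)\lesssim e^{-c(N-N_k)}Z(N_k)$ with a new constant $c$, and Eq.~(\ref{Rp}) shows that $\cR$ converges. Together with Eq.~(\ref{early}), this proves Eq.~(\ref{stab}) for scalar modes.

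\subsection{Vector and tensor modes}

In the model (\ref{model}) we have $\beta_1c_V^2\asymp\bb+1/\bb$, and its logarithmic derivative is bounded. Moreover $|\alpha^{-1}-1|Q\lesssim1$. By Eq.~(\ref{v2}), the energy
\[
\beta_1f^2+(1+P+Q+\beta_1c_V^2p^2)v^2+w^2
\]
has a growth rate bounded uniformly in $k$. It therefore grows at most by a power of $k$ before $N_k$.

After $N_k$, Eq.~(\ref{v2}) differs from Eq.~(\ref{tilt}) by a gradient term and a source. If $\eta_c>0$, the gradient coefficient $\beta_1c_V^2p^2=\mathcal O(\kappa)$ is a small perturbation of $\mathsf A$. If $\eta_c<0$, we add it to $M$ in $\mathcal V$. This changes $M/\bb$ and its derivative by $\mathcal O(p^2)$, so Eq.~(\ref{Vp}) persists. In either case we decrease $\ell_0$ if necessary.

The norm of the source is $\lesssim|w|/\sqrt{\bb}\propto\sqrt{\bb}/a$. Both this and $w$ decay exponentially, because $\eta_c=\eb_c-\epsilon_c>-1$. Hence $\|(v,f)\|$ decays exponentially. Finally, Eq.~(\ref{v1}) gives $p|b|\lesssim\ell\|(v,f)\|+|w|/p$, and $w/p\propto\bb H$ decays because $\eb_c>0$. This proves Eq.~(\ref{stab}) for vector modes.

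The vector modes also show that Eq.~(\ref{crit}) is necessary for $\eta_c>0$. If it fails, $\mathsf A$ has distinct real eigenvalues, one of which is $r\ge0$. For $w=0$ and fixed $k$, the exact coefficient matrix for $(v,f)/\sqrt{\bb}$ differs from $\mathsf A$ by an integrable function of $N$. Under these conditions Levinson's theorem \cite{CL} provides a solution $e^{rN}(\mathbf e+o(1))$, where $\mathbf e$ is the corresponding eigenvector. This solution violates Eq.~(\ref{stab}).

For tensor modes, Eq.~(\ref{t1}) gives
\begin{equation}
\big(h'^2+c_T^2p^2h^2\big)'=-2(3-\eb)h'^2-(2-2\epsilon-\eta)c_T^2p^2h^2 .
\end{equation}
Thus $\mathcal D_T$ decays exponentially at a rate independent of $k$, and $h$ converges. Collecting the three sectors, we arrive at the following.

\medskip
\noindent\textbf{Result 2.} \emph{Consider the couplings (\ref{model}) and an accelerating attractor, $B$ or $D$, with $\eta_c\neq0$. If $\eta_c<0$, it is stable for all $\beta_1,\chi\in(0,1)$. If $\eta_c>0$ and $2\epsilon_c+\eta_c<2$, it is stable if and only if Eq.~(\ref{crit}) holds. These two cases contain every such attractor with $\omega^{(e)}<-2/3$.}

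\medskip
Condition (\ref{crit}) can always be met. If $\epsilon_c\ge0$, then $\eta_c\le3/2$ and the condition holds for $\beta_1$ close to $1$. If $\epsilon_c<0$, it holds for small $\beta_1$. If $\epsilon_c\le0$ and $\eta_c<4$, it holds for every $\beta_1\in(0,1)$.

The last case contains the two examples emphasized in Ref.~\cite{Zen}. The de Sitter attractors, $\lambda_2=\lambda_1$, have $\eta_c\le3/2$. A constant potential, $\lambda_2=0$, gives
\begin{equation}
\eta_c=\min(\lambda_1^2,3),\qquad \omega^{(e)}=-1-\eta_c/3 .
\end{equation}
This universe ends in a big rip, and it is ghost-free and linearly stable all the way to the singularity. Since $c_T^2=G^{(e)}/(\chi G)$ and $\chi$ may be arbitrarily close to $1$, neither the exponent nor the constant in the bound (\ref{bound}) can be improved.

\section{Conclusions}
\label{sec:concl}

We have extended the stability analysis of interacting dark energy in Lorentz violation from homogeneous and isotropic perturbations to all linear inhomogeneous modes of the metric, the vector field, the scalar field and dark matter. The slopes $\lambda_1$ and $\lambda_2$ fix the attractor, but its stability also depends on $\beta_1$ and $\beta_3$.

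If $c_T$ stays between two positive constants, no accelerating attractor with varying $G^{(e)}$ is viable for regular couplings. This applies in particular to $\beta_1+\beta_3=0$, the choice that satisfies the constraint from GW170817 \cite{GW} at all times. If instead $c_T^2$ is proportional to $G^{(e)}$, every such attractor with $\omega^{(e)}<-2/3$ can be made stable, and Eq.~(\ref{crit}) gives the exact range of $\beta_1$ when $G^{(e)}$ grows. Both results use the couplings only in the asymptotic range of $\phi$. They concern the final state of the universe and do not amount to a fit of present data.

Several questions remain open. Our analysis is linear and classical, so it says nothing about nonlinear stability or about the validity of the effective theory near the rip. We have omitted baryons and radiation. Their density parameters scale as $\kappa/a$ and $\kappa/a^2$, and hence decay on all attractors covered by Result 2. Finally, some attractors with $-2/3\le\omega^{(e)}<-1/3$ violate Eq.~(\ref{exit}). Result 1 applies to them, but we have not determined whether a growing $c_T$ can stabilize them.

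\end{document}
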